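\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\dd}{{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{\emph{#1}}\ }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bfseries On Horizon Modes in Nonlinear Schwarzschild Ringdown}

\vspace{10pt}
\begin{minipage}{0.9\textwidth}
\small
Modes decaying at integer multiples of the surface gravity have been found to cancel in the linear waveform of a body falling into a black hole. We ask whether the nonlinearities of Einstein's equations bring them back. We work to arbitrary order in perturbation theory about the asymptotically flat Schwarzschild solution, with smooth infalling matter, finitely many multipoles at each order, and initial data analytic near infinity. We prove that the spectrum of the Bondi news is singular only on cuts that start at zero frequency or at sums of quasinormal frequencies. A horizon frequency can therefore appear only if it coincides with such a sum. Combined with the tabulated quasinormal spectrum, this excludes the two least damped horizon modes to all orders.
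\end{minipage}
\end{center}

\head{Introduction.}
The late signal of a body swallowed by a black hole consists of quasinormal ringing and a power-law tail \cite{Leaver86}. The source of this signal has time scales of its own. Seen from outside, it freezes onto the horizon as a series of exponentials with frequencies
\begin{equation}
\omega_n=-in\kappa,\qquad n=1,2,\ldots,
\label{ladder}
\end{equation}
where $\kappa$ is the surface gravity. These horizon, or redshift, modes were proposed as a further component of the waveform \cite{MinoBrink,ZimmermanChen,DeAmicis}, and they underlie the recent discussion of direct waves \cite{Oshita}.

At linear order the evidence is against them. Kuntz and Della Rocca showed that causality removes them for a particle plunging into a Schwarzschild black hole \cite{Kuntz}. Cancellations between poles and zeros were then found in Kerr \cite{Kubota,Weller,Nakamoto}, and the causal argument was extended to Kerr in Ref.~\cite{DellaRocca}.

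Much less is known beyond linear order. Giataganas, Kehagias and Riotto \cite{GKR} identified the ladder \eqref{ladder} with a Taylor series in the Kruskal coordinate $U$. They argued that it is not emitted because the field of the particle turns into a nonanalytic Dray--'t~Hooft shock \cite{DtH}. The shock is an exact solution but, as they point out, their construction is a limit of worldlines and not the evolution of a given one. Abedi and Afshordi \cite{Abedi} observed that ingoing gravitational waves act at second order as a new source falling through the horizon, and left open whether the linear cancellations apply to it. Unlike a particle, such a source never finishes falling in. It also extends to infinity and carries a tail.

Here we treat this problem at every order of perturbation theory about Schwarzschild. Under the assumptions listed below, we show that the waveform at order $k$ is made only of products of at most $k$ quasinormal exponentials, dressed by tails, up to a remainder that decays as fast as any prescribed exponential. The horizon adds no frequencies of its own, although the metric stays smooth there. The mass, spin and recoil acquired by the remnant are included order by order.

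The response to prescribed parent modes has been computed at high orders \cite{ChenXie,KheraYang,NLKerr}, and the nonlinear Green function problem has been studied in Refs.~\cite{LagosHui,Towards}. What we need is the complementary statement that the solution of the initial value problem contains nothing else. We borrow two ideas from scattering theory. The first is that smoothness at the horizon is the proper definition of an ingoing mode \cite{Vasy,Warnick}, which leads to nonlinear asymptotics when the cosmological constant is positive \cite{HintzVasy}. The second is that complex scaling rotates the branch cut of an asymptotically flat problem \cite{SaBarreto,Stucker}. Our main tool is a version of the second idea that survives multiplication of fields.

We first set up the problem and define an algebra of signals. We then show that the master equations, the reconstruction of the metric and the passage to null infinity all preserve it.

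\head{The ladder at fixed radius.}
We set $G=c=2M=1$, so that $\kappa=1/2$, and write $f=1-1/r$, $x=r+\log(r-1)$, $u=t-x$ and $v=t+x$. The Kruskal coordinates are $U=-e^{-\kappa u}$ and $V=e^{\kappa v}$.

A simple remark suggests the answer. A field that is smooth at the future horizon is a smooth function of $v$ and $r$, and $r$ is a function of $UV$. Its Taylor series in $U$ therefore has the form
\begin{equation}
\Psi\sim\sum_n (UV)^n\,b_n(v).
\end{equation}
At fixed $V$ this is the ladder of Ref.~\cite{GKR}. At fixed radius, however, $V^n$ compensates $U^n$ exactly, and all the time dependence is in the $b_n(v)$. These are determined by the global problem.

To pose that problem we use the time $\tau=t-J(x)$, where $J$ is smooth, $J=-x$ near the horizon and $J-x$ is constant at large $x$. Thus $\tau=v$ near the horizon. Far away $\tau$ is the retarded time, up to a shift that we absorb in $u$. On $\tau>0$, $r\geq1$ we consider a real formal solution
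\begin{equation}
g=g_0+\sum_{k\geq1}\epsilon^k h_k,\qquad G_{\mu\nu}[g]=8\pi\sum_{k\geq1}\epsilon^k\,T_{k\,\mu\nu},
\label{series}
\end{equation}
where $g_0$ is the Schwarzschild metric. By the components of a tensor we mean its coefficients in real tensor harmonics, in the coordinates $(\tau,r)$. We make four assumptions, in which ``large'' and ``finitely many'' may depend on $k$.
\begin{enumerate}
\item[(i)] $h_k$ and $T_k$ are smooth up to $r=1$ and contain finitely many multipoles.
\item[(ii)] $T_k$ vanishes at large $r$ and at large $\tau$. That is, the matter falls in.
\item[(iii)] At large $r$ the metric is in Bondi form. With $\Omega_{AB}$ the unit sphere metric, $g_{rr}=g_{rA}=0$, $\det g_{AB}=r^4\det\Omega_{AB}$, and
\[
g_{ur}\to-1,\qquad g_{uA}=o(r^2),\qquad g_{AB}=r^2\Omega_{AB}+rC_{AB}+o(r).
\]
\item[(iv)] During the initial interval $0<\tau<1$, each component of $h_k$ is at large $r$ a power of $r$ times a function that is smooth in $\tau$ and holomorphic in $1/r$ on a fixed disc about zero.
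\end{enumerate}
Assumption (iv) holds, for instance, if the far zone is Kerr until the first signal arrives. Finitely many multipoles and a stationary past are also the usual assumptions of the multipolar post-Minkowskian formalism \cite{BlanchetDamour}. We assume nothing about the equation of state or the motion of the matter, and no analyticity at the horizon. The observable is the news $\partial_uC_{AB}$. We write $\cN_k(u)$ for any of its components at order $k$.

\head{An algebra of ringdown signals.}
We use the Laplace variable $s=-i\omega$. The ladder lies at $s=-n\kappa$, on the branch cut of the tail. To separate the two we fix $0<\delta<\pi/4$ and move the cut to the ray
\begin{equation}
\Gamma=-e^{i\delta}\,[0,\infty).
\end{equation}
This will be possible for radial profiles that are holomorphic in the half-plane $\Pi_R=\{x:\re(e^{i\delta}x)\geq R\}$.

Let $X$ be the space of smooth functions of $r\in[1,\infty)$ which extend holomorphically from large real $x$ to some $\Pi_R$, and there satisfy
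\begin{equation}
F=\sum_{j=-d}^{N}x^{-j}c_j(\log x)+O(x^{-N})\qquad\text{for every }N,
\label{X}
\end{equation}
with polynomials $c_j$. We measure $F$ by the coefficients of the $c_j$, the constants in the remainders, and the suprema of its derivatives on compact intervals of $r$. For fixed $R$, $d$ and bounds on the degrees of the $c_j$, these seminorms define a Fr\'echet space. The parameters may increase at each of the finitely many steps below, but they never depend on $\tau$ or $s$.

The function $r(x)=x-\log x+\ldots$ is holomorphic for large $|x|$ with $|\arg x|\leq7\pi/8$, and has an expansion \eqref{X}. Hence $X$ contains the rational functions of $r$ with no pole on $[1,\infty)$, and the components of $g_0$ and of its inverse. The following operations are continuous on $X$: multiplication, $\partial_r$ (by Cauchy's estimate), integration in $r$, extraction of a coefficient of \eqref{X}, and
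\begin{equation}
F\mapsto (F-F|_{r=1})/f.
\label{divide}
\end{equation}

Next, let $\Sigma\subset\{\re s\leq0\}$ contain $0$ and be finite in every half-plane $\re s\geq-\nu$, and put $\cK=\Sigma+\Gamma$. Let $\zeta(\tau)$ be a smooth step, equal to $0$ for $\tau\leq1/3$ and to $1$ for $\tau\geq2/3$. We say that a smooth $X$-valued function $F(\tau)$, $\tau>0$, belongs to $\cC(\cK)$ if two conditions hold. First, $F$ and its $\tau$-derivatives are $O(e^{\eta\tau})$ at late times for every $\eta>0$. Second,
\begin{equation}
\widehat F(s)=\int\zeta(\tau)F(\tau)\,e^{-s\tau}\dd\tau
\label{laplace}
\end{equation}
continues holomorphically from $\re s>0$ to $\mathbb C\setminus\cK$, and decays faster than any power as $|\im s|\to\infty$ with $\re s$ bounded. All bounds are meant in every seminorm. Functions of $\tau$ alone are a special case.

Changing the step adds an entire, rapidly decreasing function to $\widehat F$. It follows that $\cC(\cK)$ is preserved by $\partial_\tau$. Since $0\in\cK$, it is also preserved by integration in $\tau$ with an initial value in $X$. It is preserved by every continuous linear operation on $X$. In particular, \eqref{divide} gives a rule that we use repeatedly:
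\begin{equation}
F\ \text{smooth at }r=1\ \text{ and }\ f^pF\in\cC(\cK)\ \text{ for some integer }p\quad\Longrightarrow\quad F\in\cC(\cK).
\label{rule}
\end{equation}
The nonlinear terms are controlled by the following property.

\smallskip\noindent
(A) \emph{If $F_1\in\cC(\cK_1)$ and $F_2\in\cC(\cK_2)$, then $F_1F_2\in\cC(\cK_1+\cK_2)$.}
\smallskip

To prove it, fix $\nu,\eta>0$ and push the contour of the inverse Laplace transform to $\re s=-\nu$. This leaves a compact contour $\gamma_i$, the part of the boundary of the $\eta$-neighborhood of $\cK_i$ that lies in $\re s\geq-\nu$:
\begin{equation}
\zeta F_i=\int_{\gamma_i}\frac{\dd s}{2\pi i}\,e^{s\tau}\widehat F_i(s)+O(e^{-\nu\tau}),\qquad\tau\geq0.
\label{shift}
\end{equation}
The derivatives of the remainder obey the same bound. Multiplying the two expansions, we find that the transform of $\zeta^3F_1F_2$ is
\begin{equation}
\int_{\gamma_1}\frac{\dd s_1}{2\pi i}\int_{\gamma_2}\frac{\dd s_2}{2\pi i}\;\widehat 1(s-s_1-s_2)\,\widehat F_1(s_1)\widehat F_2(s_2),
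\end{equation}
plus a function that is holomorphic and rapidly decreasing in $\re s>\eta-\nu$. The function $\widehat 1(s)=s^{-1}\int\zeta'e^{-s\tau}\dd\tau$ is rapidly decreasing, and its only singularity is at $s=0$. The double integral is therefore holomorphic at distance greater than $2\eta$ from $\cK_1+\cK_2$. The continuations obtained for different $\nu$ and $\eta$ agree, because the ray $s+e^{i\delta}[0,\infty)$ joins any $s$ to the right half-plane without coming closer to $\cK_1+\cK_2$. Letting $\nu\to\infty$ and $\eta\to0$ proves (A).

\head{Wave propagation within the algebra.}
For $\ell\geq2$ put $L=\ell(\ell+1)$ and $\mu=L-2$. The Regge--Wheeler ($-$) and Zerilli ($+$) equations are
\begin{equation}
f^{-1}\bigl(-\partial_t^2+\partial_x^2-\cV_\pm\bigr)\Psi=S,
\label{master}
\end{equation}
where \cite{Chandra}
\begin{equation}
\cV_\pm=w^2\pm\partial_xw-(n_\ell\kappa)^2,\qquad w=n_\ell\kappa+\frac{3f}{r(\mu r+3)},\qquad n_\ell=\frac{L\mu}{3}=8,40,120,\ldots
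\label{potentials}
\end{equation}
Explicitly, $\cV_-=f(L/r^2-3/r^3)$. Both potentials are rational in $r$, vanish at $r=1$, are positive for $r>1$, and equal $L/r^2+O(r^{-3})$ at infinity. We drop the subscript when it does not matter.

For $\Psi=e^{s\tau}\phi(r)=e^{st}\psi(x)$, the operator in \eqref{master} acts on $\phi$ as an operator $P(s)$, with
\begin{equation}
P=\partial_rf\partial_r+2s\partial_r-\cV/f\quad\text{near }r=1,\qquad\quad fP=\partial_x^2-2s\partial_x-\cV\quad\text{at large }r.
\end{equation}
We solve $P\phi=F$, with $F\in X$ and $-\pi+\delta<\arg s<\pi+\delta$, from each end in turn. By high frequency we mean $|\im s|\to\infty$ with $\re s$ bounded.

At infinity the term $-2s\partial_x$ lowers the power of $x$ by one, and the other terms lower it by two. We can therefore construct, term by term, a finite sum $p_N$ of powers and logarithms such that $G_N=f(F-Pp_N)=O(x^{-N-1})$. Its constant term can be prescribed, and its other coefficients are polynomials in $1/s$ that vanish at $1/s=0$. The correction $\rho=\phi-p_N$ is obtained from
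\begin{equation}
\rho(x)=\int_x^{\infty e^{i\vartheta}}\frac{1-e^{2s(x-y)}}{2s}\,(\cV\rho+G_N)(y)\,\dd y.
\label{volterra}
\end{equation}
Our range of $\arg s$ is exactly the one in which we can choose $\vartheta$ with $|\vartheta+\delta|<\pi/2$ and $\re(se^{i\vartheta})>0$. The ray then stays in $\Pi_R$ and satisfies $|y|\geq c(|x|+|y-x|)$ for some $c>0$. On it the kernel is bounded by $1/|s|$. Iteration converges to a holomorphic solution, with
\begin{equation}
|\rho(x)|\leq\frac1{|s|}\exp\Bigl(\frac1{|s|}\int|\cV|\,|\dd y|\Bigr)\int|G_N|\,|\dd y|=O(x^{-N}).
\end{equation}
The Wronskian of two homogeneous solutions $\phi$ is a multiple of $e^{2sx}$, which grows exponentially along the ray. Any two that are polynomially bounded in $\Pi_R$ are thus proportional. In particular, $\phi$ does not depend on $N$ or $\vartheta$. It has the full expansion \eqref{X} and is holomorphic in $s$. At high frequency we can take $\vartheta=\mp\pi/4$ for $\pm\im s>0$, so its seminorms grow at most polynomially in $s$. We call $\phi_\infty$ the solution with constant term $0$, and $\phi_{\rm up}$ the solution with $F=0$ and constant term $1$.

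At the horizon we have $P(r-1)^j=j(j+2s)(r-1)^{j-1}+O((r-1)^j)$. There is therefore a polynomial $q_N$ of degree $N$, with prescribed $q_N(1)$, such that $F-Pq_N=O((r-1)^N)$. Its coefficients are rational in $s$, with poles only on the ladder. The correction $\tilde\rho=e^{sx}(\phi-q_N)$ is obtained from
\begin{equation}
\tilde\rho(x)=\int_{-\infty}^x\frac{\sinh s(x-y)}{s}\,\bigl[\cV\tilde\rho+e^{sy}f(F-Pq_N)\bigr]\dd y.
\label{volterraH}
\end{equation}
For $N\geq2|\re s|$ the iteration converges in the norm $\sup|\tilde\rho|\,e^{-(N+1+\re s)x}$, since $\cV$ is integrable. Thus $\phi-q_N=O((r-1)^{N+1})$. By \eqref{volterraH} and the differential equation, the same holds for its $x$-derivatives, with a polynomial loss in $s$. The Frobenius exponents are $0$ and $-2s$, so no nonzero homogeneous solution vanishes this fast. It follows that $\phi$ is independent of $N$, and hence smooth at $r=1$. We call $\phi_H$ the solution with $\phi(1)=0$, and $\phi_{\rm in}$ the solution with $F=0$ and $\phi(1)=1$.

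All four solutions extend across compact intervals of $x$ by means of the kernel in \eqref{volterraH}, which is $O(1/s)$ there at high frequency. For $F=0$, the nonconstant coefficients of $p_N$ and $q_N$ are $O(1/s)$ and the residuals are $O(1)$. Hence, on compact intervals, $\psi_{\rm in}=e^{sx}(1+O(1/s))$ and $\partial_x\psi_{\rm in}=se^{sx}(1+O(1/s))$. The same holds for $\psi_{\rm up}$ with $s\to-s$, up to a factor bounded above and below. The Wronskian $W(s)$ of $\psi_{\rm in}$ and $\psi_{\rm up}$ therefore satisfies $|W|\geq c|s|$ at high frequency. Matching values and derivatives at one point gives
\begin{equation}
\phi=\phi_H+a\,\phi_{\rm in}=\phi_\infty+b\,\phi_{\rm up}\in X,
\label{matched}
\end{equation}
where $a$ and $b$ are Wronskians divided by $W$. If $F(s)$ is holomorphic, then $\phi(s)$ is meromorphic. If $F(s)$ decreases rapidly at high frequency, so does $\phi(s)$.

The individual terms of \eqref{matched} can have poles on the ladder, but the sum obeys a stronger constraint. If $\phi(s)$ has a pole at a point $s_0$ where $F$ is holomorphic, its leading Laurent coefficient is a nonzero element of $X$ annihilated by $P(s_0)$. That element is a multiple of $\phi_{\rm up}$. So $s_0$ belongs to
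\begin{equation}
Q_\ell=\{s:\ \phi_{\rm up}(s)\ \text{is smooth at }r=1\}.
\end{equation}
This is the cancellation of the horizon poles, and it holds for every source in $X$. Away from the ladder, $Q_\ell$ is the zero set of $W$, that is, the usual quasinormal spectrum. We include both parities in $Q_\ell$, and call its points with $|\arg s|\leq\pi$ quasinormal exponents.

The set $Q_\ell$ lies in $\re s<0$. For $\re s>0$ a mode would satisfy $\int\bigl(|\partial_x\psi|^2+(s^2+\cV)|\psi|^2\bigr)\dd x=0$, which is impossible. For imaginary $s\neq0$, the constant $\im(\bar\psi\,\partial_x\psi)$ would have opposite signs at the two ends.

The set $Q_\ell$ is also finite in every half-plane $\re s\geq-\nu$. Using \eqref{volterra} from large real $x$ with $|\vartheta|\leq7\pi/8$, we continue $W$ meromorphically to a neighborhood of $|\arg s|\leq5\pi/4$, $s\neq0$. Given the high-frequency bound, its zeros with $\re s\geq-\nu$ in this sector can accumulate only at $s=0$. To exclude this, choose $\vartheta\in\{0,\pm3\pi/4\}$ with $|\arg s+\vartheta|\leq\pi/2$. On the ray $x=\varrho e^{i\vartheta}$ the equation reads
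\begin{equation}
-\partial_\varrho^2\psi+\bigl(L/\varrho^2+\cV_1\bigr)\psi=\lambda^2\psi,\qquad\lambda=ise^{i\vartheta},\qquad\cV_1=O(\varrho^{-3}\log\varrho).
\end{equation}
We use the following standard fact, whose proof involves only $|\cV_1|$ \cite{Newton}. If $\int^\infty\varrho|\cV_1|\dd\varrho<\infty$, then $\lambda^\ell$ times the Jost solution $\psi\sim e^{i\lambda\varrho}$ is continuous in $\im\lambda\geq0$, together with its $\varrho$-derivative. At $\lambda=0$ it is a nonzero multiple of the solution that behaves as $\varrho^{-\ell}$. Transporting this back to real $x$, we see that $s^\ell W$ tends to a nonzero multiple of the Wronskian of two static solutions, one regular at the horizon and one decaying at infinity. If they were proportional we would have $\int(|\partial_x\psi|^2+\cV|\psi|^2)\dd x=0$. So $W$ has no zeros near $s=0$.

We can now return to the time domain.

\smallskip\noindent
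(B) \emph{Let $\Psi$ be a smooth solution of \eqref{master} which is a smooth $X$-valued function for $0<\tau<1$. If $S\in\cC(\cK)$ and $Q_\ell\subset\cK$, then $\Psi\in\cC(\cK)$.}
\smallskip

Indeed, $\zeta\Psi$ solves \eqref{master} for all $\tau$. Its source is $\zeta S$ plus an $X$-valued term of compact support in $\tau$. Let $F(s)$ be the transform of this source. The solution \eqref{matched} is holomorphic off $\cK$ and rapidly decreasing. Thus
\begin{equation}
\widetilde\Psi=\int_{\re s=\eta}\frac{\dd s}{2\pi i}\,e^{s\tau}\phi(s)
\end{equation}
is independent of $\eta>0$, is $O(e^{\eta\tau})$ for all real $\tau$, and solves the same equation as $\zeta\Psi$. Consider the energy of the difference on the sections $|x-x_0|\leq t_0-t$ of a past light cone. It is nonnegative and nonincreasing in $t$. As $t\to-\infty$ we have $\tau\leq t+{\rm const}$ on these sections, so $\zeta\Psi=0$ there, while $\widetilde\Psi$ and its derivatives are bounded by $e^{t}$ times a power of $|t|$. The energy therefore vanishes, and $\zeta\Psi=\widetilde\Psi$. This proves (B).

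\head{The spectrum on the negative real axis.}
We must still decide whether $Q_\ell$ itself contains points of the ladder. This linear question is closely related to the analyses of algebraically special and purely damped modes in Refs.~\cite{MvdB,Cook,Grozdanov}, whose ideas we use. We give a short proof of the form we need.

\smallskip\noindent
(C) \emph{The only possible point of $Q_\ell$ on the negative real axis is the algebraically special one, $s=-n_\ell\kappa$.}
\smallskip

By \eqref{potentials}, the operators $w\mp\partial_x$ exchange solutions of the two master equations. They preserve the condition $\phi\in X$, and their product is $(n_\ell\kappa)^2-s^2$ on solutions. It is therefore enough to treat $\cV_-$. Put $s=-n/2$ with $n>0$ real. A solution that is smooth at the horizon is a Frobenius series $\phi=\sum_{j\geq0}a_jf^j$, with $a_{-1}=0$ and
\begin{equation}
(j+1)(j+1-n)\,a_{j+1}-\beta_j\,a_j+(j^2-4)\,a_{j-1}=0,\qquad\beta_j=2j(j+1)+L-3>0.
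\label{recursion}
\end{equation}

Suppose first that there are two independent smooth solutions. Then $n$ is an integer, and the equations with $j\leq n-1$ have a solution with $a_0\neq0$. For $n=1$ this contradicts $\beta_0>0$. For $n\geq3$, the equations with $2\leq j\leq n-1$ involve only $a_2,\ldots,a_{n-1}$. Up to sign, the leading minors of this system obey
\begin{equation}
\Delta_j=\beta_j\Delta_{j-1}+j(n-j)(j^2-4)\Delta_{j-2},\qquad\Delta_1=1,\quad\Delta_2=\beta_2.
\end{equation}
They are positive, so $a_2=\ldots=a_{n-1}=0$. For every $n\geq2$ we are left with the equations $j=0,1$ for $a_0$ and $a_1$. Their determinant is $L\mu-3n$, so $n=n_\ell$.

Suppose next that the smooth solution is unique up to a factor, and that it is $\phi_{\rm up}$. Normalize $\chi=e^{sx}\psi_{\rm up}$ to tend to $1$ at infinity. By uniqueness, $\chi$ is real. The function $\Xi=f^n\chi$ is analytic at $r=1$. It solves an equation with rational coefficients, whose other singular points are a regular one at $r=0$ and an irregular one of rank one at infinity.

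The asymptotic behavior $\Xi\to1$ holds in the whole sector $|\arg(sr)|<3\pi/2$ \cite{Olver}, that is, for $-5\pi/2<\arg r<\pi/2$. Since $\Xi$ is real, it also holds in the reflected sector. On the negative $r$-axis only one solution tends to $1$, because the other grows as $e^{-nr}$. The continuations of $\Xi$ to $\arg r=\pm\pi$ therefore coincide. So $\Xi$ is single-valued and bounded at infinity, and it is a polynomial in $1/r$ of some degree $d$.

The exponents of $\psi$ at $r=0$ are $-1$ and $3$, so $n-d\in\{-1,3\}$ and $n$ is an integer. The unique smooth solution is then the one that vanishes as $f^n$ at the horizon. Hence $\chi$ is a polynomial in $1/r$ of degree $d-n\leq1$. Inserting $\chi=1+c/r$ in $\partial_r(f\partial_r\chi)+n\partial_r\chi=(L/r^2-3/r^3)\chi$ gives $nc=-L$ and $\mu c=3$. This is impossible for $n>0$, and (C) follows.

\head{From master functions to the metric.}
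Fix the highest order to be considered. Only finitely many multipoles occur up to that order, including those of the gauge vectors below. Let $Q$ be the union of the corresponding $Q_\ell$, and define
\begin{equation}
\Sigma_k=\{0\}\cup\{\sigma_1+\ldots+\sigma_p:\ \sigma_i\in Q,\ 1\leq p\leq k\},\qquad\cK_k=\Sigma_k+\Gamma.
\end{equation}
Each $\Sigma_k$ is finite in every half-plane $\re s\geq-\nu$, and $\cK_j+\cK_{j'}\subset\cK_{j+j'}$.

\smallskip\noindent
(D) \emph{There are smooth vector fields $\xi_k$ such that, after the successive gauge transformations $\exp(\epsilon^k\mathcal L_{\xi_k})$, the components of the metric at order $k$ belong to $\cC(\cK_k)$.}
\smallskip

We argue by induction on $k$. Each $\xi_k$ will be obtained from $h_k$ by differential operators with coefficients in $X$, and by integrations in $\tau$ starting at $\tau=1/2$. The transformations therefore preserve (i) and (ii). They also preserve the fact, implied by (iv), that all components are smooth $X$-valued functions for $0<\tau<1$.

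At order $k$, Eq.~\eqref{series} is the linearized Einstein equation for $h_k$. Its source is $8\pi T_k$ plus products of lower-order $h_j$ and their derivatives, of total order $k$. Each multipole of the source is a finite sum, and by (A) it belongs to $\cC(\cK_k)$. We use the standard Regge--Wheeler--Zerilli equations with sources \cite{Zerilli,MartelPoisson,HopperEvans}, as is customary at higher orders \cite{Brizuela}. The symbol $\simeq$ means equality up to $f^{-p}$ times an element of $\cC(\cK_k)$, for some $p$. By the rule \eqref{rule}, powers of $1/f$ are harmless in the expression for a quantity known to be smooth, so we may use the coordinates $(t,r)$. Indices $a,b$ refer to the time-radius plane, and $r^a=\nabla^ar$.

Consider first even parity with $\ell\geq1$. A gauge vector that is local in $h_k$ leaves only the components $h_{tt}=fH_0$, $h_{tr}=H_1$, $h_{rr}=H_2/f$ and $h_{AB}=r^2K\Omega_{AB}$. Define
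\begin{equation}
Z=r^ar^bh_{ab}-r\,r^a\partial_aK,\qquad\Psi=\frac{2r}{L}\Bigl(K+\frac{2Z}{\Lambda}\Bigr),\qquad\Lambda=\mu+\frac3r.
\label{ZM}
\end{equation}
These are smooth at the horizon. For $\ell\geq2$, $\Psi$ is the Zerilli--Moncrief function. It obeys \eqref{master} with a source $S\simeq0$, which is smooth because the left-hand side is. So $\Psi\in\cC(\cK_k)$ by (B).

For $\ell=1$ there is a residual gauge vector $\xi_a=r^2\partial_a\varphi\,Y$, $\xi_A=-r^2\varphi\,\partial_AY$, where $Y$ is the spherical harmonic. It changes $K$ by $2r\,r^a\partial_a\varphi+2\varphi$ and $Z$ by $-3r^a\partial_a\varphi$. It thus changes $\Psi$ by $2r\varphi$, and we use it to set $\Psi=0$.

In both cases the $tt$ equation, the definitions \eqref{ZM} and the $tr$ equation give in turn
\begin{equation}
\begin{gathered}
Z\simeq-\frac f2\,\partial_r(\Lambda\Psi),\qquad K=\frac{L\Psi}{2r}-\frac{2Z}{\Lambda},\qquad H_2=r\partial_rK+\frac Zf,\\
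LH_1\simeq\partial_t\bigl[2r^2\partial_rK+2r(K-H_2)-K/f\bigr].
\end{gathered}
\end{equation}
So $K$, $H_1$ and $H_2$ are all $\simeq0$. The $rr$ and $rA$ equations then reduce to
\begin{equation}
f\partial_rH_0-\frac{L}{2r}H_0\simeq0,\qquad f\partial_rH_0-\frac1r\Bigl(1-\frac3{2r}\Bigr)H_0\simeq0,
\end{equation}
and their difference gives $\Lambda H_0\simeq0$.

For odd parity we remove $h_{AB}$ by a local gauge vector when $\ell\geq2$. It is absent when $\ell=1$. The equations for the remaining components $h_a$ are
\begin{equation}
\mu h_t\simeq f\partial_r\Phi,\qquad\mu fh_r\simeq\partial_t\Phi,\qquad\Phi=r^4\bigl[\partial_r(h_t/r^2)-\partial_t(h_r/r^2)\bigr],
\end{equation}
and $\Phi$ is a smooth scalar. For $\ell\geq2$, the function $\Phi/r$ obeys the Regge--Wheeler equation with $S\simeq0$. So (B) applies, and $h_a\simeq0$. For $\ell=1$ we have $\mu=0$, and $\Phi$ follows by integration in $\tau$. A gauge vector obtained by another integration sets $h_t=0$, and $h_r$ then follows from $\partial_\tau h_r=-\Phi/r^2$.

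Finally, for $\ell=0$ we set $K=0$ by a local gauge vector. We then remove the trace $h^a{}_a$ by a vector proportional to $\partial_\tau$, which takes one integration in $\tau$. In the coordinates $(v,r)$ this gives
\begin{equation}
2h_{vr}+fh_{rr}=0,\qquad\partial_vh_{vv}=r\,\delta G^r{}_v,\qquad\partial_vh_{rr}=-r\,\delta G_{rr},
\end{equation}
where the linearized Einstein tensor $\delta G$ equals the source. Since $\partial_v=\partial_\tau$ at fixed $r$, integration in $\tau$ completes the proof of (D).

\head{The news at all orders and why horizon modes are not generated.}
The gauge of (D) need not be asymptotically flat, so we return to the original Bondi coordinates. From now on $h_k$ again denotes the coefficients in \eqref{series}. All statements refer to large $r$, and $\equiv$ means equality modulo $\cC(\cK_k)$.

We show by induction that $h_k\equiv0$ and $\xi_k\equiv0$. If this holds at lower orders, then (A) and (D) give $h_k+\mathcal L_{\xi_k}g_0\equiv0$. By (iii), $h_{k\,rr}=h_{k\,rA}=0$, and $\Omega^{AB}h_{k\,AB}$ is a polynomial in lower orders. Dropping the index $k$ on $\xi$, and writing $D_A$ for the derivative on the unit sphere, we obtain
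\begin{equation}
\partial_r\xi^u\equiv0,\qquad r^2\partial_r\xi^A\equiv D^A\xi^u,\qquad2\xi^r+rD_A\xi^A\equiv0.
\end{equation}
Integration in $r$ gives
\begin{equation}
\xi^u\equiv\alpha,\qquad\xi^A\equiv b^A-\frac{D^A\alpha}{r},\qquad\xi^r\equiv\frac12\bigl(D^2\alpha-rD_Ab^A\bigr),
\end{equation}
where $\alpha$ and $b^A$ depend only on $u$ and the angles. Therefore
\begin{equation}
h_{k\,uA}\equiv-r^2\partial_ub_A+O(r),\qquad h_{k\,ur}\equiv\partial_u\alpha-\tfrac12D_Ab^A.
\end{equation}
We extract the coefficient of $x^2$ from the first relation and the constant term from the second. By the falloff in (iii), the left-hand sides contribute nothing. Thus $\partial_ub_A\equiv0$ and $\partial_u\alpha\equiv\frac12D_Ab^A$. Integration in $u$ gives $\xi_k\equiv0$, and hence $h_k\equiv0$. The shear at order $k$ is the constant term of $h_{k\,AB}/r$, so $\cN_k\in\cC(\cK_k)$.

It remains to choose $\delta$. Given $\nu$, only finitely many modes have $\re s\geq-\nu$ and $|\arg s|\leq5\pi/4$. For small $\delta$, none of them lies in the sector $\pi<\arg s<\pi+\delta$ uncovered by the rotation. For small $\delta$ it is also true that the rays of $\cK_k$ are disjoint in $\re s\geq-\nu$, and meet the real axis there only at their starting points. We have proved our main result.

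\medskip\noindent
\textbf{Theorem.} \emph{Assume {\rm(i)--(iv)} through order $k$, and let $\nu>0$. For all sufficiently small $\delta>0$, the Laplace transform $\widehat\cN_k(s)$ of the news continues holomorphically to the half-plane $\re s>-\nu$, except on finitely many rays $\sigma-e^{i\delta}[0,\infty)$. Each $\sigma$ is zero or a sum of at most $k$ quasinormal exponents. In particular, $\widehat\cN_k$ is holomorphic at the horizon frequency $s=-n\kappa$ unless $-n\kappa$ is such a sum. A single quasinormal exponent can equal $-n\kappa$ only if $n=n_\ell$.}
\medskip

Since $\cN_k$ is real, the same holds when the negative axis is approached from below. In the time domain, the contour shift \eqref{shift} gives, for all but a discrete set of $\nu$,
\begin{equation}
\cN_k(u)=\sum_{\re\sigma>-\nu}e^{\sigma u}B_\sigma(u)+O(e^{-\nu u}),\qquad B_\sigma(u)=\int\frac{\dd s}{2\pi i}\,e^{(s-\sigma)u}\,\widehat\cN_k(s).
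\label{expansion}
\end{equation}
The contour wraps the part of the ray from $\sigma$ that lies in $\re s\geq-\nu$, and $B_\sigma=O(e^{\eta u})$ for every $\eta>0$. The term $\sigma=0$ is the tail. A horizon mode $u^pe^{-n\kappa u}$ cannot hide beneath it, because such a term would be a pole of $\widehat\cN_k$ away from the rotated cut.

The theorem also covers the horizon frequencies $m\Omega_H-in\kappa_f$ of the remnant. Its angular velocity is $\Omega_H=O(\epsilon)$ and its surface gravity is $\kappa_f=\kappa+O(\epsilon)$. Such a mode would therefore produce a pole at $-n\kappa$, at the lowest order at which its amplitude is nonzero.

Whether $-n\kappa$ is a sum of several exponents is a question about the linear spectrum alone. Here, and only here, we rely on published numerical values and large-$\ell$ expansions \cite{Leaver85,BCS,Dolan}. In units of $1/M$, where $\kappa=0.25$, the damping rates of the fundamental mode and of the first two overtones, for $\ell\geq2$, lie in
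\begin{equation}
[0.0889,\,0.0963],\qquad[0.2739,\,0.2887],\qquad[0.4782,\,0.4812],
\label{windows}
\end{equation}
and all other rates exceed $0.673$. Each of these intervals is contained in an integer multiple of the first. A sum of rates not exceeding $0.5$ therefore lies in $q\,[0.0889,0.0963]$ for some integer $q$. But
\begin{equation}
2\times0.0963<0.25<3\times0.0889,\qquad5\times0.0963<0.5<6\times0.0889.
\end{equation}
\emph{The modes $e^{-\kappa u}$ and $e^{-2\kappa u}$ are thus absent at every order of perturbation theory.} Similarly, a sum of two or three rates is either below $0.68$ or above $0.752$. Together with (C), this excludes $e^{-3\kappa u}$ through third order.

Two examples show that the qualifications in the theorem are needed. First, $\Psi=e^{-n_\ell\kappa u}/\Lambda$ solves the Zerilli equation, is smooth at the future horizon, and is analytic in $1/r$. It is the linearized Robinson--Trautman solution \cite{QiSchutz}, so the algebraically special exception does occur.

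Second, analyticity in (iv) cannot be weakened to smoothness, as is familiar from the definition of quasinormal modes \cite{Ansorg,GajicWarnick}. For any $n$, take $\Psi=e^{-n\kappa u}\chi$, where $\partial_x^2\chi+2n\kappa\,\partial_x\chi=\cV\chi$ and $\chi\to1$ at the horizon. Since $\cV$ is positive and integrable, $\chi$ increases to a finite limit. This solution is smooth at the horizon and at null infinity, and its waveform is a pure horizon mode. For $n\neq n_\ell$ it is sustained by an incoming wave $e^{-n\kappa v}$, which at fixed $u$ is smaller than any power of $1/r$. No argument confined to the horizon can therefore exclude the ladder.

\head{Conclusions.}
We have extended the cancellation of horizon modes from linear theory to every order of the Einstein equations about a Schwarzschild black hole. The Kruskal Taylor series is present at each order, and it produces poles in intermediate expressions. A new pole survives in the solution only where a homogeneous mode is both smooth at the horizon and outgoing at infinity, and multiplication of fields can only add exponents that are already present. The resulting expansion \eqref{expansion} also shows that combination tones and their tails exhaust the perturbative ringdown.

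The result holds order by order, and we make no claim about the convergence of the series. Spin enters only perturbatively, and assumption (i) excludes a strictly pointlike body. A nonlinear statement at finite spin, or with infinitely many multipoles, would need estimates uniform in $\ell$. We have not excluded accidental coincidences between higher rungs and sums of quasinormal frequencies. Finally, the theorem concerns spectral lines, and it does not prevent a horizon frequency from fitting a short stretch of a waveform \cite{Abedi}. In the regime treated here, however, such a fit at $\kappa$ or $2\kappa$ cannot be attributed to a mode generated by nonlinear effects.

\end{document}
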